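# Two- and three-loop corrections to trilinear scalar couplings and di-Higgs production in the RxSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the general real singlet extension of the Standard Model (RxSM), the couplings $\lambda_{hhh}$ and $\lambda_{hhH}$ that control di-Higgs production receive large one-loop corrections near the alignment limit. We extend the on-shell predictions for both couplings to two loops in this region, in closed form and for arbitrary singlet self-interactions. We also derive the leading three-loop vertex correction to $\lambda_{hhh}$. It requires no three-loop integral, because the terms not fixed by the renormalisation group drop out of the coupling. At four published benchmark points, the two-loop correction to $\lambda_{hhH}$ opposes the one-loop correction and is about half as large or larger. At the most strongly coupled of these points, $\kappa_\lambda$ moves from 4.9 to about 5.6.

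## 1 Introduction

Di-Higgs production gives direct access to the trilinear couplings of the scalar potential. Loops of additional scalars can change these couplings by several hundred percent, even if the other Higgs couplings stay close to their Standard Model (SM) values [1].

The RxSM is the simplest model with this property. Its one-loop trilinear couplings are known [2] and have been automated [3]. Braathen, Heinemeyer, Parra Arnay and Verduras Schaeidt [4] constructed an on-shell (OS) scheme in which $\lambda_{hHH}$ and $\lambda_{HHH}$ are inputs, while $\lambda_{hhh}$ and $\lambda_{hhH}$ are predictions. Near alignment they found one-loop values of $\kappa_\lambda=\lambda_{hhh}/(3m_h^2/v)$ up to 6.5, and corrections that reverse the sign of $\lambda_{hhH}$. The portal coupling reaches about 20 there, so higher orders need to be examined.

Two-loop corrections to $\lambda_{hhh}$ were obtained for several models, including a $\mathbb Z_2$-symmetric singlet, in Ref. [5]. The closest result to ours is that of Ref. [6]. It gives $\lambda_{hhh}$ at two loops in the aligned RxSM for $m_h=0$, with $\overline{\rm MS}$ cubic couplings. Two-loop results for $\lambda_{hhH}$ exist in the aligned two-Higgs-doublet model [7]. Beyond two loops, Ref. [8] studied light-Higgs loops with corrected self-couplings. The general three-loop effective potential is known [9], but we are not aware of a three-loop heavy-scalar correction to $\lambda_{hhh}$ in any extended Higgs sector.

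We obtain three new results:

* the two-loop correction to $\lambda_{hhh}$ in the OS scheme of Ref. [4], Eq. (16);
* the two-loop correction to $\lambda_{hhH}$ in the RxSM, Eq. (19);
* the three-loop vertex correction to $\lambda_{hhh}$, including $\mathbb Z_2$ breaking and mixing, Eqs. (20)–(22).

As in Refs. [4–6], vertices are evaluated at zero momentum.

Section 2 defines the model and the expansion, and Section 3 sets up the renormalisation. The couplings are derived in Section 4 and applied to di-Higgs production in Section 5. Section 6 concludes. The longer derivations are in two appendices.

## 2 General singlet extension of the SM (RxSM)

### 2.1 Model definitions

With $X=\Phi^\dagger\Phi=\varphi^2/2$, the potential is

$$V=\mu^2X+\frac\lambda2X^2+\kappa_{SH}XS+\frac{\lambda_{SH}}2XS^2+\frac{M_S^2}2S^2+\frac{\kappa_S}3S^3+\frac{\lambda_S}2S^4 .\tag{1}$$

Subscripts on potentials denote field derivatives. We set $\ell=\lambda_{SH}$ and $q=12\lambda_S$, and use the field-dependent $\overline{\rm MS}$ quantities

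$$z=V_{SS},\quad g=V_{SSS},\quad y=V_{\varphi\varphi},\quad u=\ell^2\varphi^2,\quad n=S+\kappa_{SH}/\ell,\quad L=\ln(z/Q^2).$$

Then $V_{\varphi S}=\ell\varphi n$. With $\partial\equiv\ell^{-1}\partial/\partial X$, the non-zero derivatives are

$$\partial z=1,\quad\partial u=2\ell,\quad\partial y=3\lambda/\ell,\qquad \partial_Sz=g,\quad\partial_Sg=q,\quad\partial_Sn=1,\quad\partial_Sy=\ell n.\tag{2}$$

In the vacuum $(\varphi,S)=(v,v_S)$ we write $x=z$ and $a=\ell v$. With $k=1/(16\pi^2)$, the loop expansion parameters are

$$A=ka^2/x,\qquad G=kg^2/x,\qquad\Lambda=k\ell,\qquad\Omega=kq.\tag{3}$$

### 2.2 Power counting

The large corrections of Ref. [4] occur for small mixing angle $\alpha$ and small $r=m_h/m_H$. We therefore count

$$k\sim\alpha\sim m_{h,t,W,Z}^2/m_H^2\sim\epsilon ,\tag{4}$$

at fixed $\ell$, $q$, $g/m_H$ and $v/m_H$. Logarithms count as order one. Both $\lambda_{hhh}$ and $\lambda_{hhH}$ then start at order $\epsilon$, where tree-level and one-loop terms are comparable. The leading two-loop terms are of order $\epsilon^2$ and the leading three-loop terms of order $\epsilon^3$.

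We use Landau gauge. A gauge or Yukawa loop costs $\epsilon^2$, and these fields couple to $H$ only through mixing. They first affect the two couplings at order $\epsilon^3$. In the effective potential they enter at that order only through the SM one-loop term.

Zero-momentum vertices need an infrared regulator for the Goldstone bosons $\chi$. We use a squared mass $\mu_\chi$ of order $m_W^2$ and drop terms that vanish with it. Through order $\epsilon^3$, it survives in our result for the $hhh$ vertex only in the SM one-loop term.

## 3 Calculational setup and on-shell renormalisation

### 3.1 Tadpoles and two-point functions

Let $U(X,S)$ be the full effective potential. Expanding about its minimum implements the OS tadpole conditions. At the minimum we define

$$\bar x=U_{SS},\qquad\bar a=U_{\varphi SS},\qquad\bar g=U_{SSS}.$$

The inverse propagator is $p^2\delta_{ij}-U_{ij}-\Pi_{ij}(p^2)$, with $\Pi(0)=0$. The OS states are the normalised null vectors of its real part at $p^2=m_h^2$ and $m_H^2$. In the $(\varphi,S)$ basis we write them as

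$$e_h=Z_h^{1/2}(1,\theta),\qquad e_H=Z_H^{1/2}(-\theta',1).$$

At first order only the $HH$ and $hH$ bubbles contribute to $\Pi$. They give

$$\Pi_{SS}(m_H^2)=-m_H^2\sigma,\qquad\Pi_{SS}'(m_H^2)=-\sigma',\qquad\Pi'_{\varphi\varphi}(m_h^2)=-A/12,$$

$$\Pi_{\varphi S}(m_H^2)=-\tfrac12kag\,b_1,\qquad\Pi_{\varphi S}(m_h^2)=-\tfrac1{12}kag\,r^2,$$

where

$$\sigma=A\,b(r)+\tfrac12G\,b_1,\qquad\sigma'=A\,d(r)+\tfrac12G\,d_1 .\tag{5}$$

Here $b=B_0(m_H^2)-B_0(0)$ and $d=m_H^2B_0'(m_H^2)$ for internal masses $m_h$ and $m_H$:

$$b(r)=1-\frac{r^2(3-r^2)}{1-r^2}\ln r-r\sqrt{4-r^2}\,\arccos\frac r2,$$

$$d(r)=-1-(1-r^2)\ln r+\frac{r(3-r^2)}{\sqrt{4-r^2}}\arccos\frac r2 .$$

Their values at $r=1$ are $b_1=2-\pi/\sqrt3$ and $d_1=2\pi/(3\sqrt3)-1$. The OS conditions give, to the accuracy needed at two loops,

$$Z_h=1-\frac A{12},\qquad Z_H=1-\sigma',\qquad\bar x=m_H^2(1+\sigma),$$

$$U_{\varphi S}=-\theta(\bar x-m_h^2)+\frac{kag\,r^2}{12},\qquad\theta'=\theta+\frac{kag\,b_1}{2m_H^2}.\tag{6}$$

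### 3.2 Mixing angle

We measure the mixing by the ratio of the singlet components of the two states,

$$\vartheta=\theta\,(Z_h/Z_H)^{1/2}.\tag{7}$$

The normalisation of $S$ cancels in this ratio, so it is finite and scale independent to all orders. Defining mixing angles through such ratios goes back to Ref. [10].

Ref. [4] fixes $\alpha$ at one loop as in Ref. [1]. The matrix with columns $e_h,e_H$ is a rotation by $\alpha$ times a symmetric matrix. The off-diagonal entry of the latter is

$$\frac{\mathrm{Re}[\Pi_{hH}(m_H^2)-\Pi_{hH}(m_h^2)]}{2(m_H^2-m_h^2)}.$$

Hence, through order $\epsilon^2$,

$$\vartheta=\alpha\Big(1+\frac{\sigma'}2-\frac A{24}\Big)-\frac{k\hat a}{4m_H^2}\Big[\hat g\,\frac{b_1-r^2/6}{1-r^2}+2\lambda^{(0)}_{hhH}\,b(r)\Big],\tag{8}$$

where $\hat a=\lambda_{hHH}$, $\hat g=\lambda_{HHH}$, and $\lambda^{(0)}_{hhH}$ is the tree-level coupling. We extend the definition of $\alpha$ by requiring that Eq. (8) receive no two-loop term. At order $\epsilon^2$ this choice affects $\lambda_{hhH}$ but not $\lambda_{hhh}$.

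### 3.3 Trilinear scalar couplings

The renormalised couplings are the third derivatives of $U$ contracted with $e_h$ and $e_H$. Following Ref. [4], $\hat a$ and $\hat g$ are inputs. Up to terms of order $\epsilon^2$, their definitions read

$$Z_h^{1/2}Z_H\,\bar a=\hat a-\vartheta\hat g,\qquad Z_H^{3/2}\,\bar g=\hat g+3\theta'\hat a.\tag{9}$$

Since $U$ depends on $\varphi$ only through $X$, and $U_X=0$ at the minimum,

$$U_{\varphi\varphi\varphi}=\frac3vU_{\varphi\varphi}+\Delta_1,\quad U_{\varphi\varphi S}=\frac1vU_{\varphi S}+\Delta_2,\qquad\Delta_1\equiv a^3\partial^3U,\quad\Delta_2\equiv a^2\partial^2\partial_SU.$$

Contracting with $e_h$ and using the $\varphi$ row of its pole condition gives the exact relation

$$\lambda_{hhh}=Z_h^{3/2}\Big\{\frac3v\big[m_h^2-\Pi_{\varphi\varphi}(m_h^2)-\theta\,\Pi_{\varphi S}(m_h^2)\big]+\Delta_1+3\theta\Delta_2+3\theta^2\bar a+\theta^3\bar g\Big\}.\tag{10}$$

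Similarly,

$$\lambda_{hhH}=Z_hZ_H^{1/2}\Big[\frac{U_{\varphi S}}v+\Delta_2+2\theta\bar a+\theta^2\bar g\Big]-\theta'\lambda_{hhh}+O(\epsilon^3).\tag{11}$$

The difference between $v$ and its OS value is of relative order $\epsilon^2$. The coupling $q$, through which $v_S$ enters, first appears at order $\epsilon^2$. Neither needs a finite renormalisation in the two-loop results.

### 3.4 Effective potential

The non-analytic dependence on the light scalar masses is contained in a one-loop term with corrected masses [11]. To our accuracy, and omitting the one-loop fermion and gauge terms,

$$U=W+\frac k4\big[f(\mu_h)+3f(\mu_\chi)\big],\qquad f(w)=w^2\Big(\ln\frac w{Q^2}-\frac32\Big).\tag{12}$$

Here $\mu_h=W_{\varphi\varphi}-W_{\varphi S}^2/W_{SS}$ and $\mu_\chi=W_X$. The hard part $W$ is a power series in the light squared masses and in $n$. The terms we need, derived in Appendix A, are

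$$\begin{aligned}W={}&V+k\Big[\frac{f(z)}4+\frac{un^2}2(L-1)\Big(1+\frac yz\Big)\Big]\\&+k^2\Big[W_2-\frac{gun}2(E+c)-\frac{uy}4F+zn^2C\Big]+k^3W_3,\\ W_2={}&\frac{qz^2}8(L-1)^2-\frac{uz}2E-\frac{g^2z}{12}(3E+c).\end{aligned}\tag{13}$$

We have abbreviated

$$E=-\tfrac12L^2+2L-\tfrac52,\qquad F=\tfrac12L^2+L+\tfrac32,\qquad c=2\sqrt3\,\mathrm{Cl}_2(\pi/3)\simeq3.5159 .$$

The functions $C$ and $W_3$ matter only at third order.

## 4 Higher-order corrections to $\lambda_{ijk}$

### 4.1 Two-loop corrections to $\kappa_\lambda$

Differentiating Eq. (13) with the rules (2) gives

$$\Delta_1=\tfrac12Aa(1+R_2),\quad \bar x=x(1+\rho_x),\quad \bar a=a(1+\rho_a),\quad \bar g=g(1+\rho_g),$$

where

$$\begin{aligned}R_2&=\Omega(L+\tfrac12)-(A+\tfrac12G)(L-2)+6\Lambda(L-1),\\ \rho_x&=(\tfrac12\Omega+A)(L-1)+\tfrac12GL,\\ \rho_a&=\tfrac12\Omega L+\tfrac12G+A+2\Lambda(L-1),\\ \rho_g&=\tfrac32\Omega L+\tfrac12G+3A.\end{aligned}\tag{14}$$

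All logarithms and both quartic couplings cancel in $R_2-3\rho_a+\rho_x$, leaving

$$\Delta_1=\frac{k\bar a^3}{2\bar x}\Big[1-2A-\frac G2\Big]+O(\epsilon^3).\tag{15}$$

We insert this into Eq. (10) and use Eqs. (6) and (9). The term $-\frac32A\vartheta\hat g$ from $\bar a^3$ cancels against $3\theta\Delta_2$, since $\Delta_2=\frac12Ag$ at leading order. The result is

$$\boxed{\lambda_{hhh}=\frac{3m_h^2}v\Big(1-\frac A{24}\Big)+3\vartheta^2\hat a+\frac{A\hat a}2\Big[1+3\sigma'-\sigma-2A-\frac G2\Big]+O(\epsilon^3).}\tag{16}$$

In Eqs. (16) and (19), the parameters take their OS values: $A=k\hat a^2/m_H^2$, $G=k\hat g^2/m_H^2$ and $\Lambda=k\hat a/v$.

Equation (16) is independent of $Q$. At fixed OS inputs it is also independent of $v_S$, the one parameter that has no OS definition in Ref. [4]. The Higgs mass cannot be set to zero in this scheme, because $\sigma'$ contains $A\ln(m_H/m_h)$.

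### 4.2 Two-loop corrections to $\lambda_{hhH}$

To second order, Eq. (13) gives

$$\partial_S(W-V)=k\Big[\frac{gz}2+un\Big](L-1)+k^2\Big[g\frac{\partial W_2}{\partial z}+q\frac{\partial W_2}{\partial g}-\frac{gu}2(E+c)\Big].$$

Applying $a^2\partial^2$ yields

$$\Delta_2=\frac{Ag}2\Big[1+\Omega\big(2L-\tfrac12\big)-\frac G2(L-2)-A(2L-5)+\Lambda(8L-12)\Big]+\frac{a^2n}x(4\Lambda-A).\tag{17}$$

The vacuum value of $n$ follows from $U_{\varphi S}=an+\frac12kagL=-\theta x$, valid at first order. We eliminate $n$ and use Eq. (14). The logarithms cancel again:

$$\Delta_2=\frac{k\bar a^2\bar g}{2\bar x}\Big[1-A-\frac G2-8\Lambda-\Omega\Big]-\theta a(4\Lambda-A)+O(\epsilon^3).\tag{18}$$

We now substitute Eqs. (6), (7), (9) and (18) into Eq. (11). In its last term, $\lambda_{hhh}$ can be replaced by the first-order value

$$\lambda_3=\frac{3m_h^2}v+\frac{Aa}2 .$$

Using $\Lambda\hat a=Am_H^2/v$, we obtain

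$$\boxed{\begin{aligned}\lambda_{hhH}={}&\vartheta\Big[(2+2A-G)\hat a-\frac{m_H^2}v\Big(1+\sigma-\sigma'+\frac{95}{24}A\Big)-\frac{2m_h^2}v\Big]-\vartheta^2\hat g\\&+\frac{A\hat g}2\Big[1+3\sigma'-\sigma-(1-b_1)A-\frac G2-8\Lambda-\Omega\Big]\\&+\frac{k\hat a\hat g\,r^2}v\Big(\frac1{12}-\frac{3b_1}2\Big)+O(\epsilon^3).\end{aligned}}\tag{19}$$

Unlike in Eq. (16), the quartic couplings do not cancel. The term $-8\Lambda-\Omega$ makes the two-loop correction to $\lambda_{hhH}$ particularly large.

### 4.3 Three-loop corrections to $\kappa_\lambda$

At order $\epsilon^3$, Eq. (10) requires $\Delta_1$ at three loops, while Eq. (18) suffices for $\Delta_2$. The three-loop potential $W_3$ is needed only at $n=0$ and for vanishing light masses, so $z$ is its only mass.

A three-loop vacuum diagram has two quartic vertices, or one quartic and two cubic vertices, or four cubic vertices. The cubic couplings are $g$ and $\ell\varphi$, and $W_3$ is even in $\varphi$. By dimensional analysis, $W_3$ is therefore a combination of

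$$z^2,\quad uz,\quad g^2z,\quad u^2,\quad ug^2,\quad g^4,$$

with coefficients that are polynomials in $L$, $\ell$ and $q$.

Each of these six monomials has degree at most two in $X$. **The $L$-independent part of $W_3$ is thus annihilated by $\partial^3$ and does not contribute to $\Delta_1$.** The logarithmic part follows from the renormalisation group by the standard recursion [12], and is given in Appendix A.

Appendix B takes the derivatives and converts to the barred variables. With $\bar A=k\bar a^2/\bar x$ and $\bar G=k\bar g^2/\bar x$, the result is

$$\boxed{\begin{aligned}\Delta_1={}&\frac{k\bar a^3}{2\bar x}\Big[1-2\bar A-\frac{\bar G}2+N+N_h\Big]+\theta^2A\Big(a-\frac{3x}v\Big)-\frac{\theta gA}2(A+6\Lambda)\\&+\frac k{2m_h^2}\Big[\lambda_3^3-\Big(\frac{3m_h^2}v\Big)^3\Big]+\Delta_1^{\rm SM}+O(\epsilon^4).\end{aligned}}\tag{20}$$

Here $\Delta_1^{\rm SM}$ is the SM one-loop value. With $\zeta_j=\zeta(j)$, the three-loop coefficient is

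$$\begin{aligned}N={}&\big(\tfrac{35}4-6c+8\zeta_2+3\zeta_3\big)A^2+\big(6\zeta_3-\tfrac92\big)AG+\big(\zeta_3-\tfrac c6-\tfrac14\big)G^2\\&+\big(36\zeta_3+8\zeta_2-\tfrac{67}2+2L\big)\Lambda^2+(2+18c-26\zeta_2-18\zeta_3)\Lambda A\\&+(6+2c-18\zeta_3)\Lambda G+6c\,\Omega\Lambda+(4-c)\Omega A\\&+\big(\tfrac c6-\tfrac32\big)\Omega G+\big(\tfrac c3-\tfrac7{24}+\tfrac L6\big)\Omega^2 .\end{aligned}\tag{21}$$

The three-loop logarithms of $m_h$ and the two-loop terms of order $m_h^2$ are contained in

$$N_h=\Big[\frac{3\lambda_3}{2a}(A+4\Lambda)+3(\Lambda-A)r^2\Big]\ln r^2+\Big(12\Lambda-\frac72A\Big)r^2-\frac{18km_h^2}{v^2}.\tag{22}$$

The terms involving $\lambda_3$ are light-Higgs loops with corrected vertices, of the kind studied in Ref. [8].

Scale invariance provides a strong check. The quantities $\Delta_1$ and $\bar a^3/\bar x$ carry the same normalisation of $\varphi$, but differ by four powers of the normalisation of $S$. The only explicit logarithm of $Q$ allowed in Eq. (20) is therefore $2\gamma_SL$, where $\gamma_S=\Lambda^2+\Omega^2/12$ is the singlet anomalous dimension. This is exactly what remains. All other terms in $L$ and $L^2$ cancel, in each of the ten structures of Eq. (21) and in the terms involving $\theta$ and $m_h$.

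Equations (10), (18) and (20) give $\lambda_{hhh}$ through order $\epsilon^3$ in terms of the inputs and of two-point functions. In the effective-potential approximation, where $\Pi=0$ and $Z_h=1/(1+\theta^2)$, the result is fully explicit. Converting it to OS inputs also requires the two-loop self-energies (known for general scalar interactions [13]), with the vertex $\lambda_3$ in the light-Higgs bubble. We have not evaluated that conversion, so the OS values below are two-loop values.

### 4.4 Benchmark points

We consider the four points of Table 2 of Ref. [4] with $\cos\alpha>0.997$. All numbers come from evaluating the formulae above by hand.

We take $m_h=125.1$ GeV and $v=250.7$ GeV, corresponding to the $(m_W,m_Z,\alpha_{\rm EM})$ input scheme used there. The angle $\alpha$ is reconstructed from the tabulated $\lambda^{(0)}_{hhH}$. For BP1 and BP2, $\lambda_S$ is a small difference of large terms: it is slightly negative for this $v$ and positive for $v=246$ GeV. We leave the points unchanged to allow a comparison.

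| BP | $m_H$ | $\alpha$ | $\hat a$ | $\hat g$ | $A$ | $G$ | $\Lambda$ | $\Omega$ | $\sigma$ | $\sigma'$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | 659.4 | 0.0169 | 3766 | −2424 | 0.207 | 0.086 | 0.095 | −0.053 | 0.137 | 0.219 |
| 2 | 777.6 | 0.0003 | 5217 | −2416 | 0.285 | 0.061 | 0.132 | −0.078 | 0.196 | 0.331 |
| 3 | 594.5 | 0.0517 | 2056 | 1935 | 0.076 | 0.067 | 0.052 | 0.112 | 0.052 | 0.079 |
| 6 | 625.6 | 0.069 | 2179 | 4175 | 0.077 | 0.282 | 0.055 | 0.414 | 0.073 | 0.105 |

*Table 1: Inputs and expansion parameters. $m_H$, $\hat a$ and $\hat g$ are in GeV.*

We insert Eq. (8) into Eqs. (16) and (19), and denote the terms of order $k$ and $k^2$ by $\delta^{(1)}$ and $\delta^{(2)}$. To $\delta^{(1)}\kappa_\lambda$ we add the SM one-loop shift of $-0.06$ [4]. The two-loop predictions are the full one-loop values of Ref. [4] plus $\delta^{(2)}$.

| BP | $\delta^{(1)}\kappa_\lambda$ | $\delta^{(2)}\kappa_\lambda$ | $\kappa_\lambda$: 1 → 2 loops | $\delta^{(1)}\lambda_{hhH}$ | $\delta^{(2)}\lambda_{hhH}$ | $\lambda_{hhH}$: 1 → 2 loops |
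|---|---|---|---|---|---|---|
| 1 | 2.02 (2.01) | 0.14 | 3.02 → 3.16 | −214 (−216) | 99 | −120 → −20 |
| 2 | 3.90 (3.87) | 0.78 | 4.87 → 5.65 | −294 (−306) | 154 | −304 → −150 |
| 3 | 0.34 (0.33) | 0.00 | 1.41 → 1.41 | 55 (54) | −31 | 182 → 150 |
| 6 | 0.36 (0.32) | −0.02 | 1.46 → 1.44 | 99 (100) | −126 | 264 → 138 |

*Table 2: Loop corrections, with $\lambda_{hhH}$ in GeV. The full one-loop shifts of Ref. [4] are in parentheses.*

The one-loop terms reproduce the full results within 0.04 for $\kappa_\lambda$ and within 4% for the shift of $\lambda_{hhH}$. This tests both the expansion (4) and the matching of schemes.

The two-loop correction to $\lambda_{hhH}$ opposes the one-loop correction at all four points. It removes about half of it at BP1–BP3 and exceeds it at BP6. At BP1, with $\alpha$ defined by Eq. (8), little remains of the negative coupling found at one loop.

Equation (20) shows how the series for the $hhh$ vertex continues:

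| | BP1 | BP2 | BP3 | BP6 |
|---|---|---|---|---|
| $-2A-G/2$ | −0.46 | −0.60 | −0.19 | −0.29 |
| $N+N_h$ | −0.13 | −0.21 | 0.03 | 0.41 |

*Table 3: Successive terms in the first bracket of Eq. (20), evaluated with the parameters of Table 1 at $L=0$.*

The terms decrease at BP1–BP3. They do not at BP6, where the singlet quartic coupling is large, although the one-loop corrections there look moderate. At BP1 and BP2 the third-order term is at least as large as the relative two-loop OS correction (0.07 and 0.20), which is reduced by a cancellation. The shifts $\delta^{(2)}\kappa_\lambda$ should therefore not be read as precision predictions.

## 5 Predictions for di-Higgs production

The $H$ resonance is unobservable at BP1 and BP2 [4], and the two-loop terms reduce $|\lambda_{hhH}|$ further. The cross-sections are then approximately quadratic in $\delta=\kappa_\lambda-1$. We estimate them from the parabola through the SM-like, BP1 and BP2 values in Tables 3 and 4 of Ref. [4]. As in that work, only the trilinear couplings are loop corrected.

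### 5.1 HL-LHC

At leading order in QCD the interpolation gives

$$\sigma(gg\to hh)\simeq(19.76-15.70\,\delta+5.28\,\delta^2)\ \text{fb}.$$

For BP4 of Ref. [4], which was not used as input, it yields 11.4 fb against the published 11.5 fb.

With two-loop couplings, the cross-section changes from 9.6 fb to about 10.5 fb at BP1, and from 38 fb to about 61 fb at BP2. The enhancement over the SM at BP2 thus grows from a factor of two to a factor of three.

### 5.2 $e^+e^-$ colliders

At $\sqrt s=1$ TeV, in the normalisation of Table 4 of Ref. [4],

$$\sigma(e^+e^-\to Zhh)\simeq(0.059+0.0204\,\delta+0.00485\,\delta^2)\ \text{fb}.$$

This reproduces the value of 0.13 fb at BP4. The two-loop couplings raise the cross-section from 0.120 fb to about 0.126 fb at BP1, and from 0.21 fb to about 0.26 fb at BP2.

## 6 Conclusions

We have extended the OS predictions for $\lambda_{hhh}$ and $\lambda_{hhH}$ in the RxSM from one to two loops, in the near-aligned region where the corrections are largest. Both results are closed formulae that can be added to existing one-loop values. At the benchmark points considered, $\lambda_{hhH}$ changes by about half of its one-loop shift or more, and the estimated $gg\to hh$ rate changes by up to 60%.

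We have also derived the leading three-loop $hhh$ vertex correction, which gives a direct test of convergence at each parameter point. Its conversion to OS inputs, the case of large mixing, and the momentum dependence of the multi-loop vertices remain open.

## A Derivation of the effective potential

**One and two loops.** The heavy eigenvalue of the mass matrix is $z+un^2/(z-y)+O(n^4)$. Inserting it into $f/4$ gives the one-loop term of Eq. (13).

In the field-dependent mass basis, the two-loop scalar potential is [14]

$$\tfrac18V_{iijj}J_iJ_j-\tfrac1{12}V_{ijl}^2\,I_{ijl},\qquad J(w)=w\big(\ln(w/Q^2)-1\big).$$

The required values of the sunset function are

$$I(z,z,z)=z(3E+c),\qquad I(0,0,z)=z(E-\zeta_2),$$

$$I(w,z,z)=2zE+wF-LJ(w)+O(w^2\ln w).$$

Terms containing $J$ of a light mass belong to the second term of Eq. (12).

Let $t=\ell\varphi n/z$ be the field-dependent mixing angle. The eigenvalues are $z+zt^2$ and $y-zt^2$. To the order needed, the couplings are

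$$V_{HHHH}=q+(6\ell-2q)t^2,\qquad V_{HHH}=g(1-\tfrac32t^2)+3\ell\varphi t,$$

$$V_{hHH}=\ell\varphi(1-\tfrac72t^2)-gt+2\ell nt,\qquad V_{hhH}=\ell n-2\ell\varphi t,\qquad V_{\chi\chi H}=\ell n.$$

Expanding in $n$ gives Eq. (13). With $\tilde u=u/z$ and $\tilde g=g^2/z$, the coefficient of $zn^2$ is

$$\begin{aligned}C={}&\tfrac14(3\ell-q)\tilde u(L-1)^2+\frac{\tilde u}z\frac{\partial W_2}{\partial z}-\tfrac14\tilde u(3\tilde u-\tilde g)(3E+c)\\&-\tfrac12\tilde u(\tilde g-7\tilde u+4\ell)E-(\ell^2-\ell\tilde u+\tilde u^2)(E-\zeta_2)+\tfrac14\tilde u^2F .\end{aligned}$$

**Three loops.** Including the running of the fields, a general scalar potential obeys $Q\,dV/dQ=\sum_jk^j\beta^{(j)}$, with [15]

$$\beta^{(1)}=\tfrac12V_{ij}V_{ij},\qquad\beta^{(2)}=-\tfrac12V_{ij}V_{ilp}V_{jlp},$$

$$\begin{aligned}\beta^{(3)}={}&\tfrac14V_{ij}V_{lp}V_{ilms}V_{jpms}-\tfrac3{16}V_{il}V_{jl}V_{ipms}V_{jpms}+2V_{ij}V_{ilp}V_{pms}V_{jlms}\\&-\tfrac14V_{ij}V_{ilp}V_{jms}V_{lpms}-\tfrac18V_{ilp}V_{jlp}V_{ims}V_{jms}+\tfrac12\zeta_3V_{ijl}V_{ipm}V_{jps}V_{lms}.\end{aligned}$$

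The leading anomalous dimension is $\gamma_{ij}=k^2V_{ilpm}V_{jlpm}/12$. The indices run over $S$ and the four components of $\Phi$.

At $n=\lambda=0$ and vanishing light masses,

$$\begin{aligned}\beta^{(3)}={}&\big(\tfrac1{16}q^2-\tfrac54\ell^2\big)z^2+(2q+3\ell)uz+\tfrac74qg^2z\\&+\big(\tfrac32\zeta_3-\tfrac58\big)u^2+\big(3\zeta_3-\tfrac34\big)ug^2+\big(\tfrac12\zeta_3-\tfrac18\big)g^4 .\end{aligned}$$

In the same limit, field derivatives of $\beta^{(1,2)}$, together with $\gamma_S$, give

$$\beta_z^{(1)}=qz+g^2+2u,\qquad\beta_z^{(2)}=-\big(\tfrac56q^2+2\ell^2\big)z-\big(3q+\tfrac92\ell\big)u-\tfrac52qg^2,$$

$$\beta^{(1)}_u=2(q+4\ell)u,\quad\beta^{(1)}_g=3qg,\quad\beta^{(1)}_q=3q^2+12\ell^2,\quad\beta^{(1)}_n=g,\quad\beta^{(1)}_y=u+\ell z.$$

Since $U$ is scale independent, Eq. (12) implies $Q\,dW/dQ=\frac k2(\mu_h^2+3\mu_\chi^2)$. With $J=J(z)$, the terms of order $k^3$ read

$$\begin{aligned}2\frac{\partial W_3}{\partial L}={}&\beta^{(3)}+\frac J2\beta_z^{(2)}+\sum_{p=z,u,g,q}\beta_p^{(1)}\frac{\partial W_2}{\partial p}-\frac{g^2u}2(E+c)\\&-\frac u4(u+\ell z)F-\frac18\big[(\ell J+uL)^2+3\ell^2J^2\big].\end{aligned}$$

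Collecting monomials,

$$\begin{aligned}\frac{\partial W_3}{\partial L}={}&q^2z^2\big(\tfrac5{16}L^2-\tfrac{17}{24}L+\tfrac{41}{96}\big)+\ell^2z^2\big(\tfrac12L^2-\tfrac32L+\tfrac38\big)\\&+quz\big(\tfrac58L^2-\tfrac94L+\tfrac{25}8\big)+\ell uz\big(\tfrac{13}{16}L^2-\tfrac{41}8L+\tfrac{119}{16}\big)\\&+qg^2z\big(\tfrac9{16}L^2-\tfrac{19}8L+\tfrac{55}{16}-\tfrac{7c}{24}\big)+u^2\big(\tfrac18L^2-\tfrac58L+\tfrac{3\zeta_3-1}4\big)\\&+ug^2\big(\tfrac38L^2-L+\tfrac{1+3\zeta_3}2-\tfrac c3\big)+g^4\big(\tfrac1{16}L^2-\tfrac18L+\tfrac{\zeta_3}4-\tfrac c{24}\big).\end{aligned}\tag{23}$$

## B Derivation of the three-loop coefficient

Let $R_3$, $\tau_x$ and $\tau_a$ be the terms of order $\epsilon^2$ in $\Delta_1/(\frac12Aa)$, $\bar x/x$ and $\bar a/a$. Because $\bar a=a\,\partial U_{SS}$, we have $\tau_a=\partial(z\tau_x)$.

We take the logarithm of $\Delta_1/(k\bar a^3/2\bar x)$ and re-expand $\bar A$ and $\bar G$. The second-order term in this ratio is then

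$$R_3-3\tau_a+\tau_x+\Xi,\tag{24}$$

where

$$\Xi=-\tfrac12R_2^2+\tfrac32\rho_a^2-\tfrac12\rho_x^2+2A(2\rho_a-\rho_x)+\tfrac12G(2\rho_g-\rho_x)+\tfrac12\big(2A+\tfrac12G\big)^2.$$

There are three classes of contributions. For brevity we list them at $Q^2=x$, setting $L=0$ after differentiation. Keeping $L$ in the same steps gives the cancellation described in Section 4.3.

**(i) Hard terms at $n=y=\lambda=0$.** The second $S$ derivative of Eq. (13) gives

$$\begin{aligned}\tau_x={}&\Omega^2\big(\tfrac12L^2-\tfrac54L+\tfrac54-\tfrac c6\big)+\Omega A\big(\tfrac34L^2-2L+\tfrac94-c\big)\\&+\Omega G\big(\tfrac78L^2-L+\tfrac38-\tfrac{5c}{12}\big)+\Lambda^2(L^2-4L+5+2\zeta_2)\\&+\Lambda A\big(\tfrac{19}8L^2-\tfrac{29}4L+\tfrac{49}8-2\zeta_2\big)+A^2\big(\tfrac12L^2+\tfrac12L+2\zeta_2-\tfrac{3c}2\big)\\&+AG\big(2L-\tfrac72+\tfrac c3\big)+\tfrac14G^2(L-1).\end{aligned}$$

Equation (23) gives $R_3=2k^2z\,\partial^3W_3$, and Eq. (14) gives $\Xi$. The coefficients are:

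| | $R_3$ | $\tau_a$ | $\Xi$ |
|---|---|---|---|
| $\Omega^2$ | $-\frac{31}{24}$ | $-\frac c6$ | $-\frac14$ |
| $\Omega\Lambda$ | $\frac{21}2$ | $\frac92-2c$ | $3$ |
| $\Omega A$ | $-\frac{15}4$ | $-2$ | $-\frac12$ |
| $\Omega G$ | $\frac{7c}{12}-\frac{37}8$ | $-1$ | $-\frac14$ |
| $\Lambda^2$ | $\frac{41}4+36\zeta_3$ | $\frac{53}4-2\zeta_2$ | $-12$ |
| $\Lambda A$ | $-\frac{165}8-18\zeta_3$ | $8\zeta_2-6c-\frac{29}4$ | $-2$ |
| $\Lambda G$ | $4c-18-18\zeta_3$ | $\frac{2c}3-7$ | $3$ |
| $A^2$ | $\frac{13}4+3\zeta_3$ | $\frac12+\frac{3c}2-2\zeta_2$ | $7$ |
| $AG$ | $\frac{19}2+6\zeta_3-\frac{4c}3$ | $\frac{11}2-\frac c3$ | $6$ |
| $G^2$ | $1+\zeta_3-\frac c6$ | $\frac12$ | $\frac12$ |

**(ii) Hard terms involving $n$, $y$ or $\lambda$.** Equation (13) gives

$$\begin{aligned}R_3&\supset\frac{Ay}{2x}-18k\lambda+\frac{n^2}x\Big(\frac{2a^2}x-6\ell\Big)+\frac{gn}x(18\Lambda-7A),\\ \tau_x&\supset-\frac{Ay}x+2A\frac{gn}x,\\ \tau_a&\supset2(A-\Lambda)\frac yx-3\Lambda\frac{\lambda v^2}x+(4\Lambda-2A)\frac{gn}x.\end{aligned}$$

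At first order, the conditions $W_X=0$, $W_{\varphi\varphi}=m_h^2$ and $W_{\varphi S}=-\theta x$ fix

$$\lambda v^2=m_h^2,\qquad y/x=r^2+\tfrac12\Lambda,\qquad n=-\theta x/a .$$

The contribution to Eq. (24) is therefore

$$3\Lambda^2-\tfrac{13}4\Lambda A+\big(15\Lambda-\tfrac{13}2A\big)r^2-\frac{18km_h^2}{v^2}+\theta^2\Big(2-\frac{6x}{av}\Big)-\frac{\theta g}a(A+6\Lambda).$$

**(iii) Light loops.** To leading order in the vacuum, $\mu_h=m_h^2$ and

$$a\partial\mu_h=\lambda_3,\qquad a^2\partial^2\mu_h=\frac{Aa}2\Big(\frac5v-\frac ax\Big),\qquad a^3\partial^3\mu_h=\frac{Aa}{2x}\Big(\frac{2a^2}x-7\ell\Big),$$

$$a\partial\mu_\chi=\frac{m_h^2}v,\qquad a^2\partial^2\mu_\chi=\frac{Aa}{2v},\qquad\partial_S^2\mu_h=\ell-\frac{2u}z,\qquad\partial_S^2\mu_\chi=\ell .$$

We now differentiate the second term of Eq. (12). The terms with $f'''$ give $k\lambda_3^3/(2m_h^2)$ and the SM Goldstone term, both contained in the second line of Eq. (20). With $l_h=\ln r^2$ and $l_\chi=\ln(\mu_\chi/x)$, the others are

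$$\begin{aligned}R_3&\supset\frac{3\lambda_3}{2a}(5\Lambda-A)l_h+\big(A-\tfrac72\Lambda\big)r^2(l_h-1)+\frac{9km_h^2}{2v^2}l_\chi,\\ \tau_x&\supset\big(\tfrac12\Lambda-A\big)r^2(l_h-1),\\ \tau_a&\supset\frac{\lambda_3}a\big(\tfrac12\Lambda-A\big)l_h+(A-2\Lambda)r^2(l_h-1)+\frac{3km_h^2}{2v^2}l_\chi .\end{aligned}$$

The regulator cancels in Eq. (24), leaving

$$\frac{3\lambda_3}{2a}(A+4\Lambda)l_h+3(\Lambda-A)r^2(l_h-1).$$

The sum of (i)–(iii) gives Eqs. (20)–(22).

## References

[1] S. Kanemura, Y. Okada, E. Senaha and C.-P. Yuan, hep-ph/0408364.

[2] S.-P. He and S.-h. Zhu, arXiv:1607.04497; S. Kanemura, M. Kikuchi and K. Yagyu, arXiv:1608.01582.

[3] H. Bahl, J. Braathen, M. Gabelmann and G. Weiglein, arXiv:2305.03015; H. Bahl et al., arXiv:2603.28296.

[4] J. Braathen, S. Heinemeyer, A. Parra Arnay and A. Verduras Schaeidt, arXiv:2507.02569.

[5] E. Senaha, arXiv:1811.00336; J. Braathen and S. Kanemura, arXiv:1903.05417 and arXiv:1911.11507.

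[6] H. Bahl, J. Braathen, M. Gabelmann and S. Paßehr, arXiv:2503.15645.

[7] G. Degrassi, R. Gröber and P. Slavich, *Two-loop BSM contributions to Higgs pair production in the aligned THDM* (2025); J. Braathen, F. Egle and A. Verduras Schaeidt, arXiv:2604.13922.

[8] J. Braathen, W. Naskar and G. Weiglein, arXiv:2608.25705.

[9] S. P. Martin, arXiv:1709.02397.

[10] A. Denner, S. Dittmaier and J.-N. Lang, arXiv:1808.03466.

[11] S. P. Martin, arXiv:1406.2355; J. Elias-Miró, J. R. Espinosa and T. Konstandin, arXiv:1406.2652; J. R. Espinosa and T. Konstandin, arXiv:1712.08068.

[12] B. Kastening, Phys. Lett. B 283 (1992) 287; C. Ford, D. R. T. Jones, P. W. Stephenson and M. B. Einhorn, hep-lat/9210033.

[13] S. P. Martin, hep-ph/0312092.

[14] C. Ford, I. Jack and D. R. T. Jones, hep-ph/0111190; S. P. Martin, hep-ph/0111209.

[15] I. Jack and H. Osborn, Nucl. Phys. B 343 (1990) 647; H. Osborn and A. Stergiou, arXiv:1707.06165; T. Steudtner, arXiv:2007.06591, Eqs. (4.2), (4.4) and (4.5).
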